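\documentclass{article}
\usepackage{amsmath,amssymb,tikz,caption}

\def\V{\mathcal V}
\def\P{\mathbb P}
\def\C{\mathbb C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\square$\medskip}

\begin{document}
\title{Which quad-graphs admit well-posed initial value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the finite quad-graphs, with any number of holes, that admit a well-posed initial value problem for generic multi-affine relations, and we construct one in linear time whenever it exists. On all other quad-graphs the general solution has no rational parametrisation of any kind. We also characterise the quad-graphs that are well-posed, with a regular solution, for every choice of irreducible relations. In terms of simple non-closed strips, $h$ inner holes and at most $m\geq1$ crossings per pair guarantee a well-posed problem for generic relations precisely when $h+m\leq2$. For integrable equations and $h=0$, closed strips may be allowed.
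\end{abstract}

\section{Introduction}
In this paper a {\em quad-graph} $G$ is a finite connected plane graph, multiple edges permitted, in which every face is bounded by a cycle of length at least 2. Some of the bounded faces of length 4 are designated as {\em quads}, and all other faces are {\em holes}. A {\em strip} is a maximal sequence of quads glued along opposite edges. We picture it as a curve that crosses those edges, so that the quads are the crossings of the curves. We write $\V$ for the set of vertices, and $v$, $q$, $s$, $h$ for the numbers of vertices, quads, strips and inner holes. If $h=0$ then $G$ is {\em simply connected}.

Each vertex $x$ carries a value $u_x\in\P^1=\C\cup\{\infty\}$. Each quad carries a {\em relation} $E=0$, where $E$ is an irreducible polynomial of degree 1 in each of the four values, homogenised so as to admit $\infty$. By {\em generic relations} we mean that the $16q$ coefficients avoid some proper algebraic subset. A solution is {\em regular} if, on every quad, each of the four values is the only one that satisfies the relation given the other three. Otherwise it is {\em singular}. We identify an initial value problem (IVP) with the set $S\subset\V$ on which values are prescribed, and call it
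\begin{itemize}
\item[$\ast$] {\em well-posed} if generic values on $S$ extend to exactly one solution, where singular solutions are counted too,
\item[$\ast$] {\em regularly well-posed} if, in addition, this solution is regular.
\end{itemize}

Adler and Veselov \cite{AV} studied integrable equations on simply connected quad-graphs without self-intersecting strips. They showed that generic data on a path which crosses every strip once determine a unique regular solution. Van der Kamp \cite{K} allowed holes, non-integrable relations and disconnected data. His main result may be summarised as follows.
\begin{quote}
An IVP that is built up one vertex at a time, according to certain colouring rules for the strips, is well-posed provided none of three obstructions is met. No obstruction is met if $G$ is simply connected and has a rhombic embedding.
\end{quote}
By \cite{KS} the rhombic graphs are those in which no strip is closed or self-intersecting and two strips cross at most once. Outside this class the method can fail, and a failure does not tell whether other choices would have succeeded. Examples without a well-posed IVP are given in \cite{K}, but no criterion for existence.

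We give such a criterion. Let $F$ be a non-empty set of quads and $\V(F)$ the set of their vertices. A vertex is {\em private} in $F$ if it lies on exactly one quad of $F$, and that quad is then an {\em ear} of $F$. We call $F$
\begin{itemize}
\item[$\ast$] a {\em knot} if it has no private vertex,
\item[$\ast$] a {\em trap} if it has one or two private vertices, and some quad outside $F$ contains all of them.
\end{itemize}

Section 2 contains examples, and section 3 a linear-time construction of IVPs. In section 4 we prove that, for generic relations, a well-posed IVP exists if and only if there is no knot, and that the construction yields all of them. A knot cannot be circumvented by using data other than vertex values: it prevents the variety of solutions from being unirational.

Equations of interest are seldom generic, and for special relations a step-by-step computation may run into a singularity whatever the initial values. In section 5 we prove that $G$ has an IVP which is regularly well-posed for {\em all} relations if and only if it has neither knots nor traps. This covers all quad-graphs made of parallelograms, with any number of holes.

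In section 6 we determine exactly which bounds on holes and crossings can replace the rhombic hypothesis. In section 7 we construct well-posed IVPs for integrable equations on all simply connected quad-graphs whose strips, closed or not, are simple and cross pairwise at most twice. For integrable equations we do not obtain a necessary and sufficient condition. We show instead that it is NP-complete to decide whether the treatment of closed strips proposed in \cite{K} can succeed.

Several tools are borrowed. Knots, and the greedy way to detect them, are known in coding theory under the name of stopping sets \cite{Di}. Propagation from three areas at a crossing to the fourth was studied for electrical networks by Johnson \cite{Jo}, for curves that cross at most once; see also \cite{Je}. Lemma \ref{disc} and the induction in Lemma \ref{span} are forms of the sweeping theorem of Snoeyink and Hershberger \cite{SH}, who also showed that sweeping fails for three crossings; see \cite{DGRR} for another proof and an extension. We include direct proofs of the forms we need.

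\section{Examples}
For $k\geq2$ the {\em block} $B_k$ consists of the quads $(c,n_{j-1},t,n_j)$, $j=1,\ldots,k$, where consecutive quads share the edges $cn_j$ and $tn_j$. We call $n_0,n_k$ its {\em tips} and $c,t$ its {\em sides}. The tips are its only private vertices. It has two strips, which cross $k$ times. For odd $k$ each strip joins opposite boundary edges, as in a single quad. The blocks $B_2$ and $B_3$ appear in \cite[Examples 1, 2]{AV}. The {\em hexagon} consists of the quads $(c,b_i,t_i,b_{i+1})$, with $i$ taken modulo 3.

\begin{center}
\begin{tikzpicture}[scale=1]
\foreach \x in {0,1,2,3} \draw (1.5,0)--(\x,1)--(1.5,2);
\node[below] at (1.5,0) {$c$}; \node[above] at (1.5,2) {$t$};
\node[left] at (0,1) {$n_0$}; \node[left] at (1,1) {$n_1$};
\node[right] at (2,1) {$n_2$}; \node[right] at (3,1) {$n_3$};
\begin{scope}[shift={(7,1)}]
\draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
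\foreach \a in {90,210,330} \draw (0,0)--(\a:1);
\node[below] at (0,0) {$c$};
\node at (90:1.3) {$b_1$}; \node at (210:1.3) {$b_2$}; \node at (330:1.3) {$b_3$};
\node at (150:1.3) {$t_1$}; \node at (270:1.3) {$t_2$}; \node at (30:1.3) {$t_3$};
\end{scope}
\end{tikzpicture}
\captionof{figure}{The block $B_3$ and the hexagon.}
\end{center}

None of the following graphs has a closed or self-intersecting strip. The largest number of crossings of two strips is denoted by $m$.
\begin{itemize}
\item[$G_1$:] Replace each quad of the hexagon by a block $B_3$ with tips $b_i,b_{i+1}$. Here $(h,m)=(0,3)$.
\item[$G_2$:] Take two blocks $B_2$ that share both tips and nothing else. Here $(h,m)=(1,2)$.
\item[$G_3$:] Identify $t_1,t_2,t_3$ in the hexagon. This creates three holes of length 2, one of which is the outer hole. Here $(h,m)=(2,1)$.
\item[$G_4$:] Identify only $t_1$ and $t_2$. Here $(h,m)=(1,1)$.
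\end{itemize}
In $G_1$, $G_2$ and $G_3$ the set of all quads is a knot. In $G_4$ the first two quads form a trap, because their private vertices $b_1,b_3$ lie on the third.

\section{Constructing triangular IVPs}
A {\em triangular order} of a set of quads $F$ is an ordering $f_1,\ldots,f_k$ of $F$, together with vertices $w_i\in f_i$ such that $w_i$ lies on none of $f_1,\ldots,f_{i-1}$. We then call $\V\setminus\{w_1,\ldots,w_k\}$ a {\em triangular IVP} for $F$. If $F$ is not mentioned it is the set of all quads.

\begin{lemma}\label{peel}
Let $T\subset\V$. There is a triangular IVP for $F$ containing $T$ if and only if every non-empty subset of $F$ has a private vertex outside $T$. In $O(v+q)$ steps one can find such an IVP or establish that there is none.
\end{lemma}

\begin{pf}
If $f_i$ is the last quad of a subset in a triangular order, then $w_i$ is private in that subset. Conversely, keep deleting a quad that has a vertex outside $T$ which is private among the remaining quads. Under the stated condition all quads get deleted, whatever choices are made, and the reverse order is triangular. To do this in linear time, store for each vertex the number of remaining quads on it, and keep a list of the vertices outside $T$ where this number is 1.
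\end{pf}

We call this process {\em peeling}. Every triangular IVP arises from it. If we peel the set of all quads with $T=\emptyset$, no quad of a knot is ever deleted, and what remains is a knot or is empty. So the remainder is the union of all knots. We call it the {\em core} of $G$.

We also need the biquadratics of \cite{ABS2}. For a quad with vertices $x,y,z,w$, in any order, write
\[
E=Au_zu_w+Bu_z+Cu_w+D,\qquad \Delta_{xy}=AD-BC,
\]
and regard $\Delta_{xy}$ as a form of bidegree $(2,2)$ in $u_x,u_y$. It is not identically zero. Otherwise $E$ would factorise over $\C(u_x,u_y)$, and so be reducible by Gauss's lemma. If, for given $u_x,u_y,u_z$, the relation holds for all $u_w$, then the matrix with entries $A,B,C,D$ is singular. Hence
\begin{equation}\label{sing}
\text{if the relation does not determine $u_w$, then } \Delta_{xy}=\Delta_{xz}=\Delta_{yz}=0.
\end{equation}

\section{Generic relations, and a no-go statement}
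For a set of quads $F$, let $X_F\subset(\P^1)^\V$ be the set of solutions of the relations on $F$. For $S\subset\V$ with $|S|=v-|F|$, let $N_F(S)$ be the number of bijections $F\to\V\setminus S$ that send each quad to one of its own vertices. We drop the subscript when $F$ consists of all quads.

\begin{lemma}\label{var}
For generic relations, $X_F$ is a smooth irreducible complete intersection of dimension $v-|F|$. It projects onto $\P^1\times\P^1$ under any two coordinates. If $|S|=v-|F|$, then generic values on $S$ extend to exactly $N_F(S)$ points of $X_F$.
\end{lemma}

\begin{pf}
The relation on a quad is a general member of a linear system without base points. By Bertini's theorem the relations meet transversally, so $X_F$ is empty or smooth of pure dimension $v-|F|$. Let $\eta_x$ be the class of the divisor $u_x=\mathrm{const}$, so that $\eta_x^2=0$. The generic fibre of $X_F\to(\P^1)^S$ is finite and reduced, and its cardinality is the multihomogeneous B\'ezout number
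\[
\prod_{x\in S}\eta_x\cdot\prod_{f\in F}\Big(\sum_{x\in f}\eta_x\Big)=N_F(S).
\]

For non-empty $F'\subset F$, consider the plane graph formed by the boundaries of the quads in $F'$. Say it has $e$ edges, and $\varphi$ faces besides those quads. Then $2e\geq4|F'|+2\varphi$, and Euler's formula gives $|\V(F')|-e+|F'|+\varphi\geq2$. Therefore
\[
|\V(F')|\geq|F'|+2.
\]
By Hall's marriage theorem we can assign distinct vertices to the quads of $F$ while avoiding any two given vertices $x,y$. So $N_F(S)>0$ for some $S\ni x,y$. It follows that $X_F$ is non-empty and that $(u_x,u_y)$ maps it onto $\P^1\times\P^1$.

Irreducibility follows by induction on $|F|$. For a further quad $f$, the Segre embedding of its four values maps $X_F$ to $\P^{15}$, with an image of dimension at least 2. For a morphism from an irreducible variety to projective space with such an image, the preimage of a general hyperplane is irreducible \cite[Theorem 3.3.1]{L}. This preimage is $X_{F\cup\{f\}}$.
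\end{pf}

For instance, on $B_k$ the IVP $\{n_0,c,n_k\}$ has $k$ solutions, one for each quad to which $t$ can be assigned. For $k=2,3$ this agrees with \cite[Section 2]{K}.

Recall that $X$ is {\em rational} if it is birational to an affine space. It is {\em unirational} if some rational map from an affine space to $X$ has dense image, that is, if the general solution can be written in terms of rational functions of finitely many free parameters.

\begin{theorem}\label{generic}
For generic relations on a quad-graph $G$, an IVP is well-posed if and only if it is triangular, and it is then regularly well-posed. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has no knot,
\item[(b)] $G$ admits a well-posed IVP,
\item[(c)] $X$ is rational,
\item[(d)] $X$ is unirational.
\end{itemize}
Peeling decides these conditions, and constructs a well-posed IVP if there is one, in $O(v+q)$ steps.
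\end{theorem}

\begin{pf}
By Lemma \ref{var}, $S$ is well-posed if and only if $|S|=v-q$ and $N(S)=1$. If $S$ is triangular, then $w_q$ can only be assigned to $f_q$, next $w_{q-1}$ only to $f_{q-1}$, and so on. Thus $N(S)=1$.

Conversely, let $\phi$ be the only bijection. Suppose that no vertex $\phi(f)$ is private. For each quad $f$ choose a quad $\sigma(f)\neq f$ containing $\phi(f)$. The map $\sigma$ has a cycle. Reassigning $\phi(f)$ to $\sigma(f)$ along this cycle gives a second bijection, which is impossible. So some $\phi(f)$ is private. Put $f$ last, with $w_q=\phi(f)$. The restriction of $\phi$ to the other quads is again unique, and by induction $S$ is triangular.

No $\Delta_{xy}$ vanishes identically on $X$, by Lemma \ref{var}. By (\ref{sing}) the singular solutions lie in a subvariety of dimension less than $v-q$, so they do not occur for generic values on $S$.

Together with Lemma \ref{peel} this proves (a)$\Rightarrow$(b). For a well-posed $S$ the projection $X\to(\P^1)^S$ has degree 1, so (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(d) is trivial.

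Suppose, finally, that the core $K$ is non-empty. Let $Y\subset(\P^1)^{\V(K)}$ be the variety defined by the relations on $K$. It is a smooth irreducible complete intersection, of dimension $n\geq2$ say. The projection $X\to Y$ is onto: the relations on the peeled quads can be solved in reverse order, because a linear form always has a zero on $\P^1$. Let $d_x$ be the number of quads of $K$ at $x$. By the adjunction formula the canonical class of $Y$ is the restriction of
\begin{equation}\label{can}
-2\sum_{x\in\V(K)}\eta_x+\sum_{f\in K}\sum_{x\in f}\eta_x=\sum_{x\in\V(K)}(d_x-2)\,\eta_x .
\end{equation}
As $K$ is a knot, every $d_x$ is at least 2. So the canonical bundle is generated by its global sections, and $Y$ carries a non-zero holomorphic $n$-form $\omega$.

If $X$ were unirational, then so would be $Y$. Restricting a parametrisation to a general linear subspace, we would get a dominant rational map $\P^n\dashrightarrow Y$. It is defined outside a set of codimension at least 2, so the pull-back of $\omega$ would extend to a non-zero holomorphic $n$-form on $\P^n$. There is no such form. Hence (d)$\Rightarrow$(a).
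\end{pf}

For example, every vertex of $G_2$ lies on exactly two quads. By (\ref{can}) its solutions form a smooth fourfold with trivial canonical bundle.

\section{Arbitrary relations}
For special relations a triangular IVP need not be regularly well-posed. The only further obstruction is a trap.

\begin{theorem}\label{all}
For a quad-graph $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has no knot and no trap,
\item[(b)] $G$ has a triangular IVP, and every triangular IVP is regularly well-posed for every choice of relations,
\item[(c)] for every choice of relations there is at least one regular solution.
\end{itemize}
These conditions can be decided in $O(q(v+q))$ steps.
\end{theorem}

\begin{pf}
Assume (a) and fix the relations. Let $R_F\subset X_F$ be the set of solutions that are regular on the quads of $F$. If $S$ is a triangular IVP for $F$, then projection identifies $R_F$ with a Zariski open subset of $(\P^1)^S$, possibly empty. Indeed, at each step the condition that $f_i$ determines $u_{w_i}$ is open, the value $u_{w_i}$ is a morphism on that open set, and regularity is a further open condition. For initial values in this open subset every step has a unique outcome, so there is no other solution, singular or not.

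By Lemma \ref{peel} it remains to show that $R_F\neq\emptyset$. We use induction on $|F|$. Let $f$ be an ear of $F$, with private vertex $w$ and further vertices $x,y,z$, and put $F'=F\setminus\{f\}$. The set $R_{F'}$ is non-empty by induction, and hence irreducible. Every non-empty subset of $F'$ has a private vertex outside $\{x,y\}$, as it would otherwise be a knot or a trap. So there is a triangular IVP for $F'$ that contains $x$ and $y$. Consequently the biquadratic $\Delta_{xy}$ of $f$ does not vanish identically on $R_{F'}$. The same holds for $\Delta_{xz}$ and $\Delta_{yz}$.

Choose a point of $R_{F'}$ at which all three are non-zero, and replace $u_w$ by the solution of the relation on $f$. For each vertex of $f$, one of the pairs $xy$, $xz$, $yz$ avoids it. So by (\ref{sing}) the solution is regular on $f$. This proves (b), and (b)$\Rightarrow$(c) is trivial.

Now let $F$ be a knot or a trap. On each $g\in F$ impose a linear relation
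\[
\sum_{x\in g}a_{g,x}u_x=b_g,\qquad a_{g,x}\neq0.
\]
If one of its four values is $\infty$ then so is a second, and the other two are arbitrary. Hence regular solutions are finite on $\V(F)$. At each non-private vertex $x$ we choose the coefficients such that $\sum_g a_{g,x}=0$. The sum of the relations then involves private vertices only.

If $F$ is a knot we arrange that this sum reads $0=1$, and there is no regular solution. If $F$ is a trap, let $f\notin F$ be a quad with vertices $x,y,z,w$, such that the private vertices of $F$ are $x$ and $y$, or $x$ alone. We arrange that the sum reads $u_x-u_y=0$, or $u_x=0$, respectively. On $f$ we impose the irreducible relation
\[
(u_x-u_y)(u_z-u_w)=1,\quad\text{or}\quad u_xu_y(u_z-u_w)=1,
\]
respectively. In the first case one of $u_z,u_w$ must be $\infty$, and the other is then arbitrary. In the second case one of $u_y,u_z,u_w$ must be $\infty$, and the other two are arbitrary. So again there is no regular solution, and (c)$\Rightarrow$(a).

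To test (a), peel the set of all quads. Then, for each quad $f$ and each pair $T$ of its vertices, apply Lemma \ref{peel} to the set of the other quads.
\end{pf}

We say that $G$ has the {\em two ears property} if every set of at least two quads has at least two ears. This excludes knots. It also excludes traps: if $f\notin F$, then $F\cup\{f\}$ has an ear other than $f$, and hence $F$ has a private vertex that is not on $f$.

\begin{corollary}
Suppose $G$ is drawn in the plane so that every quad is a parallelogram, the holes being arbitrary. Then peeling yields an IVP that is regularly well-posed for every choice of relations.
\end{corollary}

\begin{pf}
Rotate the plane so that no side of a quad is vertical. Say that a quad is {\em below} another if some vertical line, traversed upwards, meets the interior of the first and then that of the second. This relation has no cycles, a fact about convex sets found in \cite{GY}. To see it, note that two quads are comparable exactly when the projections of their interiors to the horizontal axis overlap, and by convexity in one way only. A shortest cycle has no chord. An intersection graph of intervals has no chordless cycle of length 4 or more. Three pairwise overlapping intervals have a common point, and the vertical line through it orders the three quads linearly.

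Given a set of at least two quads, extend the relation to a linear order. Besides its leftmost and rightmost vertices, a parallelogram has one vertex on its upper boundary and one on its lower boundary. Any other quad at the upper vertex of $f$ is above $f$, and any other quad at the lower vertex is below $f$. So the first and the last quad are ears, and Theorem \ref{all} applies.
\end{pf}

\section{Configurations of intersecting curves}
Thicken the union of the edges and quads of $G$ slightly, to a disc with $h$ holes, and extend the non-closed strips to its boundary. We call the non-closed curves {\em arcs}. In every configuration below the crossings are transversal double points. The crossings divide the curves into {\em pieces}, and an {\em end piece} is one that reaches the boundary. The curves divide the surface into {\em areas}. A {\em triangle} is an area bounded by a segment of the boundary and two end pieces, which meet at its {\em apex}.

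We use two operations. We may erase an arc without crossings. We may also {\em cut off} a triangle, by removing a small neighbourhood of its closure from the surface. This removes one crossing, and it does not change the topology of the surface. Neither operation disconnects an area. So, at every stage, the corners of the remaining crossings that belong to a given vertex of $G$ lie in a single area. A triangle has only one such corner. Therefore
\begin{equation}\label{cut}
\text{the apex of a triangle is an ear of the set of remaining quads.}
\end{equation}

\begin{lemma}\label{disc}
Consider a non-empty configuration of simple arcs in a disc, in which every arc has a crossing and two arcs cross at most twice. Then there is a triangle. If there is more than one crossing, then for every crossing $P$ there is a triangle whose apex is not $P$.
\end{lemma}

\begin{pf}
We first assume that the union of the arcs is connected, and show that for any given end there is a triangle not adjacent to that end.

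Identify the boundary with $\mathbb R/n\mathbb Z$, with the $n$ ends at the integers and the given end at 0. Let $A_k$ be the area along $(k,k+1)$. By connectedness these areas are distinct discs. Suppose that none of $A_1,\ldots,A_{n-2}$ is a triangle. Then each of them has at least one further piece on its boundary, between the end pieces at $k$ and $k+1$. List these pieces in order, from left to right, for $k=1,\ldots,n-2$. A piece that borders two of the areas gives two entries in the list.

For an entry $e$ of $A_k$ put $p(e)=k+\frac12$. Let $l(e)<p(e)<r(e)$ be the nearest integers that represent ends of the arc containing $e$. We use three facts.
\begin{itemize}
\item[(i)] We have $r(e)-l(e)\leq n-1$, and $l(e)=l(e')$ if and only if $r(e)=r(e')$.
\item[(ii)] The first entry of $A_k$ has $l<k$, and the last one has $r>k+1$.
\item[(iii)] If $e'$ precedes $e$, then $l(e')<l(e)<p(e')$ and $p(e)<r(e')<r(e)$ cannot both hold.
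\end{itemize}
Fact (i) holds because $l(e)$ and $r(e)$ represent the two ends of one arc, and (ii) because no arc crosses itself.

Suppose (iii) fails, and let $\alpha,\alpha'$ be the arcs containing $e,e'$. They are distinct, since $l(e')<l(e)<r(e')$. The segment $I=(l(e),r(e'))$ contains no end of either arc. So it borders a single area $B$ of the configuration formed by $\alpha$ and $\alpha'$ alone, and $B$ contains the areas of $e'$ and $e$. Within these areas, join a point of $I$ to $e'$ and a later point of $I$ to $e$, by disjoint paths. It follows that the rest of the boundary of $B$, traversed from $l(e)$ to $r(e')$, visits $\alpha,\alpha',\alpha,\alpha'$ in this order. But two simple arcs with no or one crossing form only areas bounded by at most two pieces. With two crossings they form five areas, bounded by $2,2,2,3,3$ pieces. This proves (iii).

If $l(e)\geq1$, the {\em left pocket} of $e$ is the set of entries before $e$ with $p>l(e)$. If $r(e)\leq n-1$, its {\em right pocket} is the set of entries after $e$ with $p<r(e)$. By (i) at least one of the two is defined. Call a pocket of $e$ {\em good} if it contains no entry with both $l<l(e)$ and $r>r(e)$. An entry that maximises $r-l$ has a good pocket.

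Take a good pocket with the fewest entries. By symmetry we may assume that it is the left pocket $L$ of an entry $e$. By (ii) the first entry of $A_{l(e)}$ has $l<l(e)$, and it lies in $L$. Let $e'$ be the last entry of $L$ with $l(e')<l(e)$. As $L$ is good, (i) gives $r(e')<r(e)$, and then (iii) gives $r(e')<p(e)$. So the right pocket of $e'$ is defined, and it consists of entries of $L$ that come after $e'$. These all have $l\geq l(e)>l(e')$. Hence it is a good pocket smaller than $L$, a contradiction.

We now deduce the lemma. The case of one crossing is clear, so let there be more. If the configuration is connected, then at most three of the pieces at $P$ are end pieces. So the triangles with apex $P$ are all adjacent to one end, and we apply the above to that end. If it is not connected, choose a component $C$, not containing $P$, for which the area of $C$ that contains $P$ is maximal. All other components lie in this area, because a component in another area of $C$ would contradict maximality. Apply the above to $C$ and an end adjacent to this area. The resulting triangle meets no other component.
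\end{pf}

\begin{lemma}\label{annulus}
Consider a non-empty configuration of simple arcs in an annulus, in which every arc has a crossing and two arcs cross at most once. Then there is a triangle.
\end{lemma}

\begin{pf}
Say that an arc {\em returns} if both its ends are on the same boundary circle. Two arcs that return to different circles cross an even number of times, so they are disjoint. Choose an end of a returning arc, or any end if no arc returns. In both cases the first arc crossed from this end has an end on the same circle.

Lift the configuration to the universal cover $\mathbb R\times[0,1]$, where two arcs still cross at most once. A {\em wedge} is a compact disc bounded by a segment of a boundary line, an end piece, and a part of the arc $\beta$ on which this end piece terminates. We have just seen that wedges exist. Take a wedge $W$ containing the fewest areas.

Suppose the side of $W$ on $\beta$ is not a single piece. Let $\gamma$ be the arc that crosses it nearest to the boundary line, and follow $\gamma$ into $W$. It can cross neither the end piece nor, a second time, $\beta$. So it ends on the segment, and produces a smaller wedge. Hence both sides of $W$ are end pieces. Any arc meeting the interior of $W$ would now lie entirely in $W$, as would the first arc it crosses, and again there would be a smaller wedge. So $W$ is a triangle. Its interior is disjoint from its translates, and it projects to a triangle in the annulus.
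\end{pf}

For $h\geq0$ and $m\geq1$, let $\mathcal C(h,m)$ be the class of quad-graphs with at most $h$ inner holes and no closed or self-intersecting strips, in which two strips cross at most $m$ times. The rhombic class of \cite{K} is $\mathcal C(0,1)$.

\begin{theorem}\label{strips}
Every graph in $\mathcal C(h,m)$ admits a well-posed IVP for generic relations if and only if $h+m\leq2$. Every graph in $\mathcal C(h,m)$ admits an IVP that is regularly well-posed for all relations if and only if $h=0$ and $m\leq2$.
\end{theorem}

\begin{pf}
Let $G\in\mathcal C(0,2)$ and let $f$ be a quad. By Lemma \ref{disc} we can erase arcs and cut off triangles until $f$ is the only crossing left. By (\ref{cut}) there is a triangular order that starts with $f$. Now let $F$ contain at least two quads. The last quad $g$ of $F$ in any triangular order is an ear of $F$. The last quad of $F$ in an order that starts with $g$ is another. So $G$ has the two ears property, and Theorem \ref{all} applies.

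If $G\in\mathcal C(1,1)$ has an inner hole, then Lemma \ref{annulus} and (\ref{cut}) provide a triangular order, and Theorem \ref{generic} applies.

If $h+m\geq3$, the class contains one of $G_1,G_2,G_3$, which have knots. If $h\geq1$, it contains $G_4$, which has a trap. Theorems \ref{generic} and \ref{all} give the converse statements.
\end{pf}

\section{Integrable equations and closed strips}
The quads of a closed strip form a knot, so for generic relations closed strips are forbidden. For integrable equations they are not.

\subsection{Strips that cross at most twice}
Assign parameters $\alpha_1,\ldots,\alpha_s$ to the strips, and impose one equation
\[
E(u,u_i,u_j,u_{ij};\alpha_i,\alpha_j)=0,
\]
with the symmetries of the square, wherever strips $i$ and $j$ cross. We call it {\em integrable} if it is a relation in our sense for all $i\neq j$, and if generic values at the origin of the cube $\{0,1\}^s$ and its $s$ neighbours extend to a solution on all two-dimensional faces of the cube. The equations of Adler, Bobenko and Suris \cite{ABS}, with generic parameters, are examples.

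A set of areas is {\em spanning} if all areas are obtained from it by repeatedly adding the fourth area at a crossing where three are already present.

\begin{lemma}\label{span}
A configuration of $s$ simple arcs and simple closed curves in a disc, any two of which cross at most twice, has a spanning set of at most $s+1$ areas.
\end{lemma}

\begin{pf}
We use induction on the sum of the numbers of curves, closed curves and crossings. The case $s=0$ is trivial.

Suppose some area along the boundary is bordered by a closed curve. Remove from the disc a thin channel that runs from the boundary, through this area, to just beyond the curve. The curve becomes an arc, and the crossings are unchanged. The new areas map onto the old ones, and the image of a spanning set is spanning.

Suppose some arc has no crossing. It splits the disc into two discs, carrying $s_1$ and $s_2$ curves, where $s_1+s_2=s-1$. The union of their spanning sets has at most $s+1$ elements.

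Otherwise the areas along the boundary are bordered by arcs only. So they do not change when the closed curves are erased, and the first crossing of each arc is with another arc. Lemma \ref{disc}, applied to the arcs, gives a triangle of the full configuration. Cut it off. A spanning set of the smaller configuration generates all other areas, and these generate the triangle.
\end{pf}

\begin{theorem}\label{int}
Let $G$ be simply connected. Suppose that no strip intersects itself and that two strips, closed or not, cross at most twice. Then $G$ has an IVP with $s+1$ vertices which is regularly well-posed for every integrable equation.
\end{theorem}

\begin{pf}
The areas correspond to the vertices of $G$. Let $S$ be a spanning set with $|S|\leq s+1$.

Let $U$ be the solution on the cube whose values at the origin and its neighbours are independent variables. Write $e_1,\ldots,e_s$ for the unit vectors, added modulo 2. Suppose that the values $U_w,U_{w+e_1},\ldots,U_{w+e_s}$, which we call the star at $w$, are algebraically independent. Then $U_{w+e_i+e_j}$ is a M\"obius transform of $U_{w+e_j}$ over $\C(U_w,U_{w+e_i})$. It is invertible, because its determinant is a biquadratic. By induction the star at every vertex is independent. In the same way, all values on a subcube lie in the field generated by the part of any one of its stars that belongs to the subcube. In particular the two values on any edge are independent, so $U$ is regular by (\ref{sing}).

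Following \cite{AV}, we map $G$ to the cube. Fix a base vertex, and let the $i$-th coordinate of a vertex be 1 if strip $i$ separates it from the base vertex. A quad at which strips $i$ and $j$ cross is mapped onto a face in the directions $i,j$. So $U$ pulls back to a regular solution on $G$.

List the vertices of $G$, starting from the base vertex, so that each is adjacent to an earlier one. Each vertex makes at most one coordinate non-zero for the first time. Number the strips in the order in which this happens. The first vertex with $j$-th coordinate 1 is then mapped to $w+e_j$, where $w$, and the images of all earlier vertices, lie in the subcube spanned by $e_1,\ldots,e_{j-1}$. Its value is transcendental over the values on that subcube. So the values on $G$ generate a field of transcendence degree $s+1$.

As the solution is regular and $S$ is spanning, this field is generated by the values on $S$. Hence $|S|=s+1$, these values are independent, and all others are rational functions of them. Substituting generic initial values gives a regular solution. Any solution with the same values on $S$ agrees with it at each step of the spanning process, so it is the only one.
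\end{pf}

No path crossing every strip once is needed here, and uniqueness holds among singular solutions as well. The theorem applies to every finite simply connected patch of the deltoidal trihexagonal tiling, the example treated in \cite[Section 8]{K}, since its strips can be drawn as circles and circular arcs.

\subsection{Perforating closed strips}
A closed strip is {\em contractible} if it encloses no hole. For graphs whose closed strips are contractible, the strategy of \cite[Section 7]{K} is to turn one quad of each closed strip into a hole, and to look for an IVP that is well-posed for generic relations on the resulting graph. By Theorem \ref{generic} the second step is easy. The choice in the first step is not.

\begin{theorem}\label{np}
The following problem is NP-complete. Given a quad-graph without self-intersecting strips, whose closed strips are contractible, decide whether one quad on each closed strip can be turned into a hole so that the result admits a well-posed IVP for generic relations.
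\end{theorem}

\begin{pf}
By Theorem \ref{generic} the question is whether all knots can be destroyed in this way, and the problem is in NP. Satisfiability is NP-complete for formulas with a planar variable--clause incidence graph, in which each clause has two or three literals, and each variable occurs in three clauses, twice with one sign and once with the other \cite{DJ}. From such a formula we build a quad-graph, in polynomial time.

A {\em valve} is a block $B_3$, with tips $a=n_0$, $b=n_3$ and sides $c,t$, together with a quad $(c,a,x,b)$ glued along $ca$ and $cb$. Its only private vertex is $x$. The strip that enters at $ax$ runs through all four quads and leaves at $at$. A {\em switch} consists of two valves and the quads $(x,a,a',x')$ and $(t,a,a',t')$, as in Figure \ref{sw}. It is a disc with exactly one closed strip, which runs through all ten quads.

\begin{center}
\begin{tikzpicture}[scale=1.1]
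\foreach \x in {0,1,2,3} \draw (1.5,.7)--(\x,0)--(1.5,-1.2);
\foreach \x in {4.5,5.5,6.5,7.5} \draw (6,.7)--(\x,0)--(6,-1.2);
\draw (0,0)--(1.5,1.6)--(3,0)--(4.5,0)--(6,1.6)--(7.5,0);
\draw (1.5,1.6)--(6,1.6) (1.5,-1.2)--(6,-1.2);
\node[left] at (0,0) {$b$}; \node[right] at (7.5,0) {$b'$};
\node[above right] at (3,0) {$a$}; \node[above left] at (4.5,0) {$a'$};
\node[above] at (1.5,1.6) {$x$}; \node[above] at (6,1.6) {$x'$};
\node[above] at (1.5,.7) {$c$}; \node[above] at (6,.7) {$c'$};
\node[below] at (1.5,-1.2) {$t$}; \node[below] at (6,-1.2) {$t'$};
\node[right] at (2,0) {$n_1$}; \node[left] at (1,0) {$n_2$};
\end{tikzpicture}
\captionof{figure}{\label{sw} A switch.}
\end{center}

We assemble the following parts.
\begin{itemize}
\item[$\ast$] For each variable take a switch, with one valve for each of its two literals.
\item[$\ast$] For each literal take a block $B_2$. One tip is the private vertex of its valve. Call the other tip $z$ and the sides $o_1,o_2$.
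\item[$\ast$] For a clause with two literals take one quad, and for a clause with three literals take two quads that share a vertex. Divide the four or six private vertices into cyclically consecutive pairs, one for each literal. Identify each pair with the vertices $z,o_i$ of that literal, using different $i$ for different occurrences.
\end{itemize}
The identifications can be made along the edges of the plane incidence graph. Indeed, the three occurrences of a variable can be put in either cyclic order by exchanging the roles of $o_1$ and $o_2$, and within each pair we use the order that fits. All new faces are holes. We add edges inside holes, if necessary, to make the graph connected and every face bounded by a cycle. The parts share no edges, so no strip intersects itself and the closed strips are those of the switches.

Suppose that removing one quad from each switch destroys all knots. At most one valve of each switch loses a quad. So there is an assignment in which the valve of every false literal is intact. If all literals of a clause were false, then its quads, together with the blocks $B_2$ and the valves of its literals, would form a knot. Hence the formula is satisfied.

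Conversely, given a satisfying assignment, remove the quad $(c,a,t,n_1)$ from the valve of each true literal, which we take to be the unprimed one. Peel the rest of this valve and the two middle quads of the switch, using the vertices $n_1,n_2,c,t,a$ in this order. Then peel the block $B_2$ of the true literal, starting from $x$. Every clause now has a private vertex $o_i$, so its quads can be peeled. After that, peel the blocks $B_2$ of the false literals, starting from $z$. Finally peel their valves, using $x',a',n_1',n_2'$. No quad remains, so there is no knot.
\end{pf}

\end{document}
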